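\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Semicrossed products as Banach spaces]{Semicrossed products of simple C*-algebras as Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a $*$-automorphism of a separable simple C*-algebra $A$. We show that the Banach space $A\times_\alpha\bbZ^+$ determines $(A,\alpha)$ up to outer conjugacy and passage to the opposite system $(A^{\op},\alpha^{-1})$. If $A$ is unital and nuclear, this classification is stable. There is an absolute constant $\ep_0>0$ such that every unital system whose semicrossed product is at Banach--Mazur distance less than $1+\ep_0$ from $A\times_\alpha\bbZ^+$ is outer conjugate to $(A,\alpha)$ or to its opposite.
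\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to classify semicrossed products of simple C*-algebras without using their multiplication. Davidson and Katsoulis \cite{DK2} proved that, for separable simple $A$, an isometric algebra isomorphism between $A\times_\alpha\bbZ^+$ and $B\times_\beta\bbZ^+$ forces the two systems to be outer conjugate. We show that a linear isometry is enough, once the opposite system $(A^{\op},\alpha^{-1})$ is admitted (Theorem~\ref{exact}). Our main result is that in the unital nuclear case the map need not be isometric either. There is an absolute constant $\ep_0>0$ with the following property (Theorem~\ref{Main}). \emph{If $A$ is unital, separable, simple and nuclear, $B$ is unital, and there is a linear bijection}
\[
\Phi:A\times_\alpha\bbZ^+\longrightarrow B\times_\beta\bbZ^+
\quad\text{with}\quad \|\Phi\|\,\|\Phi^{-1}\|<1+\ep_0,
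\]
\emph{then $(B,\beta)$ is outer conjugate to $(A,\alpha)$ or to $(A^{\op},\alpha^{-1})$.} Nothing is assumed about the automorphisms. We deduce this from a result which does not require nuclearity: an almost isometry yields an approximate outer conjugacy which is uniform over all powers of $\alpha$ and $\beta$ (Theorem~\ref{general}).

The classification of semicrossed products goes back to Arveson \cite{Arv} and Peters \cite{Pet}, and the commutative case was settled in \cite{DK1}. For noncommutative algebras and isometric isomorphisms, Muhly and Solel \cite{MS} treated automorphisms with full Connes spectrum. After \cite{DK2}, Davidson and Kakariadis \cite{DKak} treated injective or surjective endomorphisms of unital C*-algebras, and Katsoulis and Ramsey \cite{KR} treated all unital endomorphisms. Stable isomorphisms in the commutative case were studied recently in \cite{KMWY}. All of these results start from a multiplicative map.

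Our theorem belongs instead with the theorem of Amir and Cambern \cite{Am,Cam} on almost isometries of $C(X)$, and with Rochberg's rigidity theorem for the disk algebra \cite{Roc}, which is the semicrossed product of $\bbC$; see also \cite{Jar}. For separable nuclear C*-algebras, stability under small perturbations is due to Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}, and stability for the completely bounded Banach--Mazur distance to Ricard and Roydor \cite{RR}. We are not aware of an earlier result of this kind which recovers a nontrivial automorphism from its semicrossed product.

The exact statement is a short deduction from \cite{DK2} and theorems of Arazy--Solel and Herstein. The stable statement needs more, for two reasons. Semicrossed products are not amenable, so the averaging arguments of perturbation theory do not apply to them. Also, an approximate conjugacy between $\alpha$ and $\beta$ with error $\delta$ gives only the error $j\delta$ for their $j$th powers. Proposition~\ref{powers} removes the factor $j$, and this lets us pass to the $\ell^1$ crossed products, which are amenable. Its proof plays triangular representations against Kishimoto's theorem \cite{Kis}, as in \cite{DK2}, and conjugates the gauge action by the given map, as in \cite{DRS}. The last step is a graded version of the method of \cite{CSSWW}, carried out with Johnson's iteration \cite{Joh} and Elliott's intertwining argument. In Section~4 we obtain a stable version of the Muhly--Solel theorem in the same way.

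\section{Preliminaries}

A C*-dynamical system $(A,\alpha)$ consists of a C*-algebra and a $*$-automorphism. Let $U$ be the canonical unitary multiplier of $A\rtimes_\alpha\bbZ$, with $aU=U\alpha(a)$. The \emph{semicrossed product} $T_\alpha=A\times_\alpha\bbZ^+$ is the closed span of the spaces $U^nA$, $n\ge0$. For a second system $(B,\beta)$ we write $V$ and $T_\beta$. A bounded map and its second adjoint will be denoted by the same symbol.

Each $f\in T_\alpha$ has a Fourier series $\sum_{n\ge 0}U^nE_n(f)$. The maps $E_n:T_\alpha\to A$ are contractive and $E_0$ is multiplicative. For $|z|\le1$ the formula $\gamma_z(U^na)=z^nU^na$ defines a contractive endomorphism of $T_\alpha$, which for $|z|=1$ is the restriction of the dual action. Compressions of the regular representation give contractive homomorphisms $\kappa_j:T_\alpha\to M_j(A)$. The matrix $\kappa_j(f)$ is lower triangular, its $(i+n,i)$ entry is $\alpha^i(E_nf)$ for $0\le i\le i+n<j$, and $\|f\|=\sup_j\|\kappa_j(f)\|$; see \cite{Pet}.

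\begin{defn}
The systems $(A,\alpha)$ and $(B,\beta)$ are \emph{outer conjugate} if $\beta\theta=\Ad w\circ\theta\alpha$ for a $*$-isomorphism $\theta:A\to B$ and a unitary $w\in M(B)$. The \emph{opposite} of $(A,\alpha)$ is $(A^{\op},\alpha^{-1})$.
\end{defn}

Outer conjugate systems have completely isometrically isomorphic semicrossed products. Since $Ua=\alpha^{-1}(a)U$, the semicrossed product of the opposite system is $T_\alpha^{\op}$, which is the same Banach space as $T_\alpha$. We write $d(T_\alpha,T_\beta)$ for the infimum of $\|\Phi\|\,\|\Phi^{-1}\|$ over the linear isomorphisms $\Phi:T_\alpha\to T_\beta$, and $d_{\cb}$ for the same infimum with completely bounded norms.

The following is a form of Carath\'eodory's theorem, with the usual proof.

\begin{lem}\label{CF}
For $f\in T_\alpha$ we have $\dist(f,U^jT_\alpha)=\|\kappa_j(f)\|$.
\end{lem}

\begin{proof}
Clearly $\kappa_j$ vanishes on $U^jT_\alpha$. Let $\|\kappa_j(f)\|<r$, and regard the lower left entry of $\kappa_{j+1}(f)$ as unknown. Deleting the last row or the first column leaves a matrix of norm $\|\kappa_j(f)\|$. By Parrott's theorem \cite{Par} the entry can be chosen so that the norm stays below $r$. As the bound is not required to be sharp, Parrott's formula gives an entry in $A$. Continuing, we extend $E_0f,\dots,E_{j-1}f$ to a sequence $(a_n)$ all of whose matrices have norm less than $r$. For $0<t<1$ the element $g_t=\sum t^nU^na_n$ of $T_\alpha$ has norm at most $r$, and $\dist(f-g_t,U^jT_\alpha)\to0$ as $t\to1$.
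\end{proof}

We use three known theorems.

\begin{thm}\label{known}
\textup{(i)} \cite{AS} A surjective linear isometry $\Phi:\mathfrak A\to\mathfrak B$ of unital operator algebras maps $\mathfrak A\cap\mathfrak A^*$ onto $\mathfrak B\cap\mathfrak B^*$, the element $\Phi(1)$ is unitary, and $\Phi(1)^*\Phi$ is a Jordan isomorphism. If $\Phi$ is completely isometric, then $\Phi(1)^*\Phi$ is multiplicative \cite[Theorem 4.5.13]{BLM}.

\textup{(ii)} \cite{Her} A Jordan homomorphism onto a prime complex algebra is multiplicative or antimultiplicative.

\textup{(iii)} \cite{Con,Haa} A C*-algebra is nuclear if and only if it is amenable. A unital nuclear C*-algebra $A$ has an approximate diagonal consisting of convex combinations $d=\sum t_l\,a_l^*\otimes a_l$ with $\|a_l\|\le1$. That is, $\sum t_la_l^*a_l\to1$, and $ad-da\to0$ in the projective tensor norm for each $a\in A$.
\end{thm}

\begin{defn}
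Let $2\le m\le\infty$. The system $(A,\alpha)$ is \emph{$m$-free} if $\|a\|=\sup_e\|ea\|$ for all $a\in A$, where $e$ runs over the central projections of $A^{**}$ with $e\alpha^l(e)=0$ for $0<l<m$.
\end{defn}

The next lemma is essentially contained in \cite{Kis}.

\begin{lem}\label{Kis}
If $A$ is unital, separable and simple, there is a nonzero central projection $e\in A^{**}$ such that $e\alpha^l(e)=0$ whenever $\alpha^l$ is outer. In particular, if $\alpha$ has order $k\ge2$ modulo inner automorphisms $($possibly $k=\infty)$, then $(A,\alpha)$ is $k$-free.
\end{lem}

\begin{proof}
Let $\sigma$ be outer, $a\in A$ and $n\ge1$. Consider the open set of pure states $\omega$ for which some positive contraction $x$ satisfies $\omega(x)>1-1/n$ and $\|xa\sigma(x)\|<1/n$. By \cite[Lemma 1.1]{Kis}, every nonzero hereditary subalgebra contains a positive $x$ of norm one with $\|xa\sigma(x)\|<1/n$. By excision \cite{AAP}, every nonempty open set of pure states contains all the pure states of some nonzero hereditary subalgebra. Hence our open set is dense.

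By Baire's theorem, some $\omega$ belongs to all of these sets as $\sigma$ runs over the outer powers of $\alpha$, $a$ over a countable dense set, and $n$ over the positive integers. Let $(\pi,\xi)$ be its GNS representation. If $\pi\sigma=\Ad w\circ\pi$ for one of these $\sigma$, then letting $n\to\infty$ gives $\langle\pi(a)w\xi,\xi\rangle=0$ for all $a$, which is absurd. So the central support $e$ of $\pi$ has the required property. It is faithful on $A$ by simplicity.
\end{proof}

\begin{defn}
A linear map $\Theta$ between unital Banach algebras is a \emph{$\delta$-homomorphism} if $\Theta(1)=1$, $\|\Theta\|\le1+\delta$ and
\[
\|\Theta(xy)-\Theta(x)\Theta(y)\|\le\delta\|x\|\|y\|\quad\text{for all }x,y.
\]
It is a \emph{$\delta$-isomorphism} if it is bijective and $\Theta^{-1}$ is also a $\delta$-homomorphism.
\end{defn}

All statements involving $\delta$ are made for $\delta$ below an absolute constant. We write $o(1)$ for a quantity bounded by a function \emph{of $\delta$ alone} which tends to $0$ with $\delta$, and $x\approx y$ for $\|x-y\|=o(1)$. Such estimates are uniform over the systems, over variables in unit balls and over integer parameters. To prove one, we may take a sequence of counterexamples with $\delta_n\to0$ and derive a contradiction in the ultraproduct. There the $\delta_n$-homomorphisms become unital contractive homomorphisms, hence $*$-homomorphisms if the algebras are C*-algebras. Note also that the second adjoint of a $\delta$-homomorphism of operator algebras is again one.

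\begin{lem}\label{basic}
Let $\psi:A\to B$ be a $\delta$-homomorphism of unital C*-algebras.
\begin{enumerate}
\item[(i)] We have $\psi(a^*)\approx\psi(a)^*$, and $\psi$ maps unitaries and projections to within $o(1)$ of unitaries and projections, respectively.
\item[(ii)] If $\psi$ is a $\delta$-isomorphism, there is a Boolean isomorphism $\psi_*$ from the central projections of $A^{**}$ onto those of $B^{**}$ with $\psi_*(e)\approx\psi(e)$. If $A$ is simple, or nuclear, then so is $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear in the ultraproduct. For (ii), let $e$ be a central projection and choose a projection $p\approx\psi(e)$. It almost commutes with the unit ball of $B^{**}$. A noncentral projection has a commutator of norm one with some partial isometry, so $p$ is central. Distinct central projections are at distance one. Hence $\psi_*(e)=p$ is well defined, preserves products and complements, and has inverse $(\psi^{-1})_*$. Moreover
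\begin{equation}\label{faith}
\|\psi_*(e)\psi(a)\|\approx\|ea\|.
\end{equation}
If $A$ is simple, this shows that every nonzero central projection of $B^{**}$ is faithful on $B$, so $B$ is simple.

Let $A$ be nuclear and let $\partial$ be a bounded derivation of $B$ into a dual unital bimodule with contractive actions. With $d$ as in Theorem~\ref{known}(iii), let $\xi$ be a weak* cluster point of $\sum t_l\psi(a_l^*)\partial(\psi(a_l))$. Then $\|\xi\|\le2\|\partial\|$, and the derivation $b\mapsto\partial(b)-(b\xi-\xi b)$ has norm at most $o(1)\|\partial\|$. By iteration $\partial$ is inner. So $B$ is amenable.
\end{proof}

We also need the inequality
\begin{equation}\label{scalar}
\dist(b,\bbC1)\le\sup\{\|bx-xb\|:x\in B,\ \|x\|\le1\}
\end{equation}
for a unital simple C*-algebra $B$. To see it, represent $B$ irreducibly and use Kaplansky's density theorem to take for $x$ the rank one operators $\eta\xi^*$ with $\xi$ fixed. The last lemma of this section gives estimates which do not depend on the size of a matrix.

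\begin{lem}\label{idem}
Let $x$ be a lower triangular matrix over a unital C*-algebra whose diagonal entries have norm less than $1/2$. If $\|x-x^2\|\le\delta<1/4$, then $\|x\|\le2\delta$.
\end{lem}

\begin{proof}
The spectral radius of $x$ is less than $1/2$. Hence $1-2x$ is the principal square root of $(1-2x)^2=1-4(x-x^2)$. The binomial series gives $\|2x\|\le1-\sqrt{1-4\delta}\le4\delta$.
\end{proof}

\section{The main result}

We first dispose of exact isometries. Here the algebras need not be unital.

\begin{thm}\label{exact}
Let $(A,\alpha)$ and $(B,\beta)$ be C*-dynamical systems with $A$ separable and simple. Then $T_\alpha$ and $T_\beta$ are isometric as Banach spaces if and only if $(B,\beta)$ is outer conjugate to $(A,\alpha)$ or to its opposite.
\end{thm}

\begin{proof}
Only necessity requires proof. Let $\Psi:T_\beta\to T_\alpha$ be a surjective linear isometry, and apply Theorem~\ref{known}(i) to its second adjoint. The diagonal of $T_\alpha^{**}$ meets $T_\alpha$ in $T_\alpha\cap T_\alpha^*=A$, and similarly for $B$. Thus $\Psi$ restricts to an isometry of $B$ onto $A$, and so the unitary $u=\Psi(1)$ lies in $M(A)$ by \cite{PS}. Hence $u^*\Psi$ is an isometric Jordan isomorphism of $T_\beta$ onto $T_\alpha$.

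The algebra $T_\alpha$ is prime. Indeed, if $f,g\ne0$ have lowest terms $U^ma$ and $U^nb$, then $E_{m+n}(fxg)=\alpha^n(ax)b$ is nonzero for some $x\in A$. By Theorem~\ref{known}(ii), $T_\beta$ is isometrically isomorphic to $T_\alpha$ or to $T_\alpha^{\op}$. Now apply the theorem of Davidson and Katsoulis \cite[Theorem 3.6]{DK2} quoted in the introduction.
\end{proof}

\emph{For the rest of the paper $A$ and $B$ are unital.} The algebra $T_\alpha$ may be prime while its ultrapower is not, as happens for the disk algebra. So the approximate form of the argument above needs an extra step.

\begin{lem}\label{mult}
If $A$ is simple and $d(T_\alpha,T_\beta)<1+\delta$, then there is an $o(1)$-isomorphism of $T_\alpha$ or of $T_\alpha^{\op}$ onto $T_\beta$. If $A$ is arbitrary and $d_{\cb}(T_\alpha,T_\beta)<1+\delta$, then there is an $o(1)$-isomorphism of $T_\alpha$ onto $T_\beta$.
\end{lem}

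\begin{proof}
Take $\Psi:T_\beta\to T_\alpha$ with $\|\Psi\|,\|\Psi^{-1}\|\le1+\delta$. By Theorem~\ref{known}(i) in the ultraproduct, $\Psi(1)$ is invertible and $\|\Psi(1)^{-1}\|\le1+o(1)$. Replacing $\Psi$ by $\Psi(1)^{-1}\Psi$, we obtain a unital map which becomes an isometric Jordan isomorphism in the ultraproduct. In the completely bounded case it becomes multiplicative, which proves the second statement.

Let $A$ be simple. The states of $A\rtimes_\alpha\bbZ$ taking the value $1$ at $U$ form a nonempty closed face. So there is an irreducible representation $\tau$ with a unit vector $\xi$ fixed by $\tau(U)$. Given unit vectors $\eta$ and $\zeta$, choose Laurent polynomials $y_1,y_2$ in the unit ball of $A\rtimes_\alpha\bbZ$ with $\tau(y_1)\eta$ close to $\xi$ and $\tau(y_2)\xi$ close to $\zeta$. For large $N$ the contraction $y_2U^Ny_1$ lies in $T_\alpha$, and it carries $\eta$ close to $\zeta$. It follows that the representations $\tau_z=\tau\gamma_z$, $z\in\bbT$, satisfy
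\[
\|\tau_z(f)\|\,\|\tau_z(g)\|\le\sup\{\|\tau_z(fxg)\|:x\in T_\alpha,\ \|x\|\le1\}
\quad\text{for }f,g\in T_\alpha .
\]
An ultraproduct of such representations therefore has prime range. By Theorem~\ref{known}(ii), there is $\delta_1=o(1)$ such that each $\tau_z\Psi$ is multiplicative or antimultiplicative up to an error $\delta_1$ on the unit ball.

Let $S_+$ and $S_-$ be the sets of $z$ for which the first, respectively the second, alternative holds. They are closed and cover $\bbT$. If $A=\bbC$ they coincide. Otherwise $A$ contains $x$ with $\|x\|=1$ and $x^2=0$, so that $\|\tau_z(xx^*-x^*x)\|=1$ for all $z$, and the two sets are disjoint. In either case one of them is $\bbT$. Finally, $\bigcap_z\ker\tau_z$ is a gauge invariant ideal of $A\rtimes_\alpha\bbZ$ which meets $A$ trivially, so it is zero. Hence $\|f\|=\sup_z\|\tau_z(f)\|$, and $\Psi$ itself is almost multiplicative or almost antimultiplicative.
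\end{proof}

In the next three statements, $\Phi:T_\alpha\to T_\beta$ is a $\delta$-isomorphism with inverse $\Psi$, and
\[
\psi=E_0\Phi|_A,\qquad \psi'=E_0\Psi|_B,\qquad c=E_0\Phi(U).
\]

\begin{lem}\label{interior}
\textup{(i)} We have $\|\psi(a)\|\approx\|a\|$ and $\|\psi'(b)\|\approx\|b\|$.

\textup{(ii)} If $\|c\|\le1/2$, then $\psi$ and $\psi'$ are $o(1)$-isomorphisms.
\end{lem}

\begin{proof}
(i) If the first estimate fails, then the $*$-homomorphism induced by $\psi$ in an ultraproduct has a kernel. So along a sequence of counterexamples there are positive $a$ of norm one with $\psi(a)\approx0$. The spectral projection $p\in A^{**}$ of $a$ for $[1/2,1]$ has the form $ya$ with $\|y\|\le2$. Thus $\psi(p)\approx0$. The matrix $\kappa_j\Phi(p)$ is almost idempotent and has diagonal entries $\beta^i\psi(p)$, so $\kappa_j\Phi(p)\approx0$ uniformly in $j$ by Lemma~\ref{idem}. The element $a_1=(2a-1)_+$ of $A$ has norm one and equals $pa_1$. Hence $\|\Phi(a_1)\|=\sup_j\|\kappa_j\Phi(a_1)\|\approx0$, a contradiction. The second estimate is symmetric.

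(ii) We work in an ultraproduct and keep the same notation. Then $\rho=E_0\Phi$ is a contractive homomorphism. Any $f$ can be written as $\sum_{n<N}U^nE_n(f)+U^Ng$ with $\|g\|\le(N+1)\|f\|$. As $\|c\|\le1/2$, it follows that
\[
\rho\gamma_t(f)=\sum_{n\ge0}t^nc^n\psi(E_nf)\quad\text{for }0\le t\le1 .
\]
So $\rho\gamma_t\Psi|_B$ is a norm continuous path of $*$-endomorphisms of the ultraproduct of the algebras $B$. It equals $\id$ at $t=1$ and $\psi\psi'$ at $t=0$. A $*$-endomorphism at distance less than one from a $*$-automorphism is bijective. Hence $\psi\psi'$ is an automorphism. By (i), $\psi$ is injective, so $\psi$ and $\psi'$ are $*$-isomorphisms of the ultraproducts. This gives (ii).
\end{proof}

\begin{lem}\label{degree}
Suppose that $\Phi(U^j)\approx V^jg$ and $\Psi(V^j)\approx U^jg'$ for some $j\ge1$, $g\in T_\beta$ and $g'\in T_\alpha$. Then there is a unitary $w_j\in B$ with $w_j\approx E_0(g)$ and
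\begin{equation}\label{conj}
\beta^j(\psi(a))\approx w_j\,\psi(\alpha^j(a))\,w_j^* .
\end{equation}
\end{lem}

\begin{proof}
Both $g$ and $g'$ have norm at most $1+o(1)$. From $V^j\approx V^jg\Phi(g')$ and $U^j\approx U^jg'\Psi(g)$ we get $g\Phi(g')\approx1\approx\Phi(g')g$. So $E_0(g)$ is invertible, and both it and its inverse have norm at most $1+o(1)$. Let $w_j$ be its polar part. Applying $\Phi$ to $aU^j=U^j\alpha^j(a)$ gives $\Phi(a)V^jg\approx V^jg\Phi(\alpha^j(a))$, and the $j$th Fourier coefficient of this relation is \eqref{conj}.
\end{proof}

The following proposition is the key step. Its estimates depend on neither $m$ nor $j$.

\begin{prop}\label{powers}
Suppose that $(A,\alpha)$ is $m$-free, where $2\le m\le\infty$. Then $\psi$ is an $o(1)$-isomorphism, $\psi_*\alpha=\beta\psi_*$, and the hypothesis of Lemma~\ref{degree} holds for every integer $j$ with $2\le2j\le m$.
\end{prop}

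\begin{proof}
We first show that $c\approx0$. For $z\in\bbT$ consider the $o(1)$-isomorphism $\Phi_z=\Psi\gamma_z\Phi$ of $T_\alpha$ onto itself, and put $\psi_z=E_0\Phi_z|_A$ and $c_z=E_0\Phi_z(U)$. Then $\psi_z(a)c_z\approx c_z\psi_z(\alpha(a))$. Suppose that $\|c_z\|\le1/2$. By Lemma~\ref{interior}(ii), the element $x=\psi_z^{-1}(c_z)$ is defined and satisfies $ax\approx x\alpha(a)$. This extends to $a$ in the unit ball of $A^{**}$. If $e$ is a central projection with $e\alpha(e)=0$, then taking $a=e$ and multiplying by $e$ gives $ex\approx0$. By $2$-freeness $x\approx0$, and so $c_z\approx0$.

Since $c_z$ is continuous in $z$ and $c_1=0$, it follows that $c_z\approx0$ for all $z\in\bbT$. The mean of $c_z$ over $\bbT$ is $\psi'(c)$. Hence $c\approx0$ by Lemma~\ref{interior}(i).

Now $\psi$ is an $o(1)$-isomorphism by Lemma~\ref{interior}(ii). Writing $f=E_0(f)+Ug$, we see that $E_0\Phi(f)\approx\psi E_0(f)$. For $f=\Psi(b)$ this gives $\psi'\approx\psi^{-1}$, and for $f=\Psi(V)$ it gives $E_0\Psi(V)\approx0$. So Lemma~\ref{degree} applies with $j=1$. Evaluating \eqref{conj} at central projections of $A^{**}$, we obtain the exact relation $\beta\psi_*=\psi_*\alpha$. By \eqref{faith}, $(B,\beta)$ is also $m$-free.

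Let $2\le 2j\le m$, and let $e\in A^{**}$ be a nonzero central projection with $e\alpha^l(e)=0$ for $0<l<2j$. Define an $o(1)$-homomorphism
\[
K:T_\beta^{**}\longrightarrow M_j(eA^{**}),\qquad K(f)=e\,\kappa_j(\Psi(f)).
\]
For $b\in B^{**}$, the diagonal entries of $K(b)$ are $e\alpha^i(\psi'(b))$, $0\le i<j$. The projection $q=\sum_{i=0}^{j-1}\alpha^{-i}(e)$ satisfies
\[
e\alpha^i(q)=e\quad\text{and}\quad e\alpha^{i+j}(q)=0\quad\text{for }0\le i<j .
\]
Put $p=\psi_*(q)$. Then $\beta^j(p)=\psi_*(\alpha^j(q))$ exactly, so that $\psi'(p)\approx q$ and $\psi'(\beta^j(p))\approx\alpha^j(q)$ with errors independent of $j$. Thus $K(1-p)$ and $K(\beta^j(p))$ are almost idempotent triangular matrices with small diagonal entries. By Lemma~\ref{idem}, both are $\approx0$. Since $pV^j=V^j\beta^j(p)$,
\[
K(V^j)\approx K(p)K(V^j)\approx K(V^j)K(\beta^j(p))\approx0 .
\]
The projections $e$ are jointly faithful on $A$, hence on $M_j(A)$. Therefore $\kappa_j(\Psi(V^j))\approx0$, and by Lemma~\ref{CF} the element $\Psi(V^j)$ is within $o(1)$ of $U^jT_\alpha$. By symmetry, $\Phi(U^j)$ is within $o(1)$ of $V^jT_\beta$.
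\end{proof}

We can now prove the general result announced in the introduction.

\begin{thm}\label{general}
Let $A$ be separable and simple, and let $d(T_\alpha,T_\beta)<1+\delta$. Then $B$ is separable and simple. After replacing $(A,\alpha)$ by its opposite if necessary, there are an $o(1)$-isomorphism $\psi:A\to B$ and unitaries $w_j\in B$ such that
\[
\sup_{j\in\bbZ}\big\|\beta^j\psi-\Ad w_j\circ\psi\alpha^j\big\|=o(1).
\]
If $d_{\cb}(T_\alpha,T_\beta)<1+\delta$, no replacement is needed.
\end{thm}

\begin{proof}
Clearly $B$ is separable. By Lemma~\ref{mult} we may assume that there is an $o(1)$-isomorphism $\Phi:T_\alpha\to T_\beta$, with inverse $\Psi$. Let $k$ be the order of $\alpha$ modulo inner automorphisms.

Suppose first that $k\ge2$. By Lemma~\ref{Kis} and Proposition~\ref{powers}, $\psi$ is an $o(1)$-isomorphism, so $B$ is simple, and \eqref{conj} holds for $0\le j\le k/2$. Applying $\beta^{-j}$, we get it for $-j$ as well. This finishes the case $k=\infty$.

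Let $e$ be as in Lemma~\ref{Kis}. If $\beta^l$ is inner, then it fixes $\psi_*(e)$, so $\alpha^l$ fixes $e$ and is inner. The converse follows from Lemma~\ref{Kis} for $B$. Thus $\beta$ also has order $k$. If $k<\infty$, every integer has the form $j+nk$ with $|j|\le k/2$. Write $\alpha^{nk}=\Ad u$. By Lemma~\ref{basic}(i), $\psi\circ\Ad u\approx\Ad u'\circ\psi$ for a unitary $u'$, with an error independent of $n$. As $\beta^{nk}$ is inner too, \eqref{conj} for $j$ implies \eqref{conj} for $j+nk$.

Now suppose that $\alpha$ is inner. Then $T_\alpha$ is the $A$-valued disk algebra, and $E_0$ is evaluation at $0$. Put $F=\Psi(V)$. For $\lambda\in\overline{\bbD}$, the map $\sigma_\lambda(a)=\Psi(V^*\Phi(a)V)(\lambda)$ is an $o(1)$-homomorphism of $A$ into itself, and $aF(\lambda)\approx F(\lambda)\sigma_\lambda(a)$. By Lemma~\ref{basic}(i), $F(\lambda)F(\lambda)^*$ almost commutes with the unitaries of $A$, hence with its unit ball. By \eqref{scalar} it is within $o(1)$ of a scalar. Likewise, so is $F(\lambda)^*F(\lambda)$.

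If $\|F(\lambda)\|>1/2$ throughout $\bbD$, it follows that $F$ is invertible in $T_\alpha$ with $\|F^{-1}\|\le3$. Then $V\Phi(F^{-1})\approx1$, which is impossible since $E_0(V)=0$. So after composing $\Psi$ with a M\"obius automorphism of $T_\alpha$, we may assume that $\|E_0\Psi(V)\|\le1/2$. Lemma~\ref{interior}(ii), applied to $\Psi$, shows that $\psi$ is an $o(1)$-isomorphism, and so $B$ is simple. If $\beta$ were outer, the first case with the systems interchanged would make $\alpha$ outer. So both automorphisms are inner, and \eqref{conj} holds for all $j$ by Lemma~\ref{basic}(i).
\end{proof}

It remains to turn a uniform approximate conjugacy into an exact one. Simplicity plays no role here.

\begin{prop}\label{graded}
Let $A$ be separable and nuclear, and let $\psi:A\to B$ be a $\delta$-isomorphism. Suppose that there are unitaries $v_j\in V^jB$, $j\in\bbZ$, such that $v_0=1$,
\[
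\|v_iv_j-v_{i+j}\|\le\delta\quad\text{and}\quad
\|\psi(a)v_j-v_j\psi(\alpha^j(a))\|\le\delta\|a\|
\]
for all $i$, $j$ and $a$. If $\delta$ is less than an absolute constant, then $(A,\alpha)$ and $(B,\beta)$ are outer conjugate.
\end{prop}

\begin{proof}
Let $\cA$ be the Banach $*$-algebra of all series $\sum_{j\in\bbZ}U^ja_j$ with $\sum\|a_j\|<\infty$, and define $\cB$ likewise. Call a bounded linear map $\cA\to\cB$ \emph{graded} if it is unital and maps each $U^jA$ into $V^jB$. The formula $\Lambda(U^ja)=v_j\psi(a)$ defines a graded $\delta_1$-isomorphism with $\delta_1=o(1)$, and $\Lambda(x^*)\approx\Lambda(x)^*$. We may assume that $\delta_1\le1/14$. By Lemma~\ref{basic}, $B$ is separable and nuclear, so everything below also applies to $\Lambda^{-1}$.

The algebra $\cA$ has an approximate diagonal consisting of convex combinations
\[
d=\sum t_l\,x_l^*\otimes x_l,\qquad \|x_l\|\le1,
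\]
in which each $x_l$ lies in some $U^jA$. Indeed, take $d=\frac1N\sum_{j=0}^{N-1}U^jd_0U^{-j}$, choosing first $N$ large and then $d_0$ far out in the approximate diagonal of $A$.

\smallskip
\emph{Step 1: Johnson's iteration.} Write $\Theta^\vee(x,y)=\Theta(xy)-\Theta(x)\Theta(y)$. We claim that for each $n\ge0$ and each finite subset $F$ of the unit ball of $\cA$, there is a graded $\Theta$ with
\[
\|\Theta-\Lambda\|\le4\delta_1(1-2^{-n}),\qquad
\|\Theta^\vee(x,y)\|\le2^{-n}\delta_1\|y\|\quad(x\in F,\ y\in\cA).
\]
For $n=0$ take $\Lambda$. Assume the claim for $n$, and put $\eta=2^{-n}\delta_1$. Given $F$, choose $d$ far out in the approximate diagonal, and take $\Theta$ for the set $F\cup\{x_l,x_l^*\}$. Note that $\|\Theta\|\le2$. Let
\[
S(y)=\sum t_l\,\Theta(x_l^*)\Theta^\vee(x_l,y).
\]
Then $\Theta+S$ is graded and $\|S\|\le2\eta$. From the identity
\[
\Theta^\vee(b,xy)-\Theta^\vee(b,x)\Theta(y)=\Theta^\vee(bx,y)-\Theta(b)\Theta^\vee(x,y)
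\]
we obtain
\begin{align*}
(\Theta+S)^\vee(x,y)={}&\Big(1-\sum t_l\Theta(x_l^*)\Theta(x_l)\Big)\Theta^\vee(x,y)\\
&+\sum t_l\Theta^\vee(x,x_l^*)\Theta^\vee(x_l,y)-S(x)S(y)\\
&+\sum t_l\big(\Theta(x_l^*)\Theta^\vee(x_lx,y)-\Theta(xx_l^*)\Theta^\vee(x_l,y)\big).
\end{align*}
For $x\in F$ and $\|y\|\le1$ the norm of this is at most
\[
6\eta^2+2\eta\Big\|1-\sum t_lx_l^*x_l\Big\|+12\|dx-xd\| .
\]
For a suitable $d$, chosen independently of $\Theta$, this is at most $7\eta^2\le\eta/2$. The claim follows.

\smallskip
\emph{Step 2: adjoints.} Say that $\Theta$ is \emph{$(F,\eta)$-good} if $\|\Theta^\vee(x,y)\|<\eta$ and $\|\Theta(x^*)-\Theta(x)^*\|<\eta$ for $x,y\in F$. Given a finite set $F$ and $\eta>0$, choose $d$ far out, and then choose $\Theta$ from Step 1 with $n$ and the finite set large. The positive element $h=\sum t_l\Theta(x_l)^*\Theta(x_l)$ lies in $B$, and $h\approx1$. Applying the bilinear map $(y,y')\mapsto\Theta(y^*)^*\Theta(y')$ to $dx-xd$, we see that $h\Theta(x)-\Theta(x^*)^*h$ is as small as we please for $x\in F$. So $h^{1/2}\Theta(\cdot)h^{-1/2}$ is $(F,\eta)$-good.

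By separability we obtain graded maps $\Theta_n:\cA\to\cB$ and $\Theta_n':\cB\to\cA$ of norm at most $2$, with $\Theta_n\approx\Lambda$ and $\Theta'_n\approx\Lambda^{-1}$ uniformly in $n$, such that both sequences are eventually $(F,\eta)$-good for every finite $F$ and every $\eta>0$. For small $\delta$, all the compositions $\Theta_m'\Theta_n$ and $\Theta_n\Theta_m'$ are within $1/10$ of the identity in operator norm.

\smallskip
\emph{Step 3: uniqueness.} Given a finite $F\subset\cA$ and $\eta>0$, there are a finite set $G$ and $\eta'>0$ with the following property. If $\Theta:\cA\to\cA$ is graded, $(G,\eta')$-good and $\|\Theta-\id\|\le1/10$, then there is a unitary $u\in A$ with $\|u\Theta(x)u^*-x\|<\eta$ for $x\in F$.

Indeed, choose $d$ far out, then $G$ large and $\eta'$ small, and put $s=\sum t_lx_l^*\Theta(x_l)\in A$. Then $\|s-1\|\le1/4$, and $xs-s\Theta(x)$ is as small as we please for $x\in F\cup F^*$. Taking adjoints, we find that $s^*s$ almost commutes with $\Theta(F)$. So does $|s|^{-1}$, which is a power series in $1-s^*s$. Take $u=s|s|^{-1}$.

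\smallskip
\emph{Step 4: intertwining.} Fix a finite $F\subset\cA$ and $\eta>0$. For all large $n$ and each unitary $v\in B$, and then for all large $m$, there is a unitary $u\in A$ such that
\[
\|(\Ad u\circ\Theta_m')(\Ad v\circ\Theta_n)(x)-x\|<\eta\quad\text{for }x\in F .
\]
To see this, apply Step 3 to $\Theta_m'\Theta_n$. The unitary $v$ can be absorbed into $u$, because $\Theta_m'\circ\Ad v-\Ad u_m\circ\Theta_m'\to0$ pointwise, where $u_m\in A$ are unitaries with $u_m-\Theta_m'(v)\to0$. The same holds with $\cA$ and $\cB$ interchanged.

Using these two statements alternately, we choose unitary conjugates $\varphi_n$ and $\varphi_n'$ of subsequences of $(\Theta_n)$ and $(\Theta_n')$, and increasing finite sets $F_n\subset\cA$ and $F_n'\subset\cB$ with dense unions, such that $\varphi_n(F_n)\subset F_n'$, $\varphi_n'(F_n')\subset F_{n+1}$ and
\begin{align*}
\|\varphi_n'\varphi_n(x)-x\|&<2^{-n}\quad\text{for }x\in F_n,\\
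\|\varphi_{n+1}\varphi_n'(y)-y\|&<2^{-n}\quad\text{for }y\in F_n'.
\end{align*}
Each new index is taken large enough to serve as $m$ for the current estimate and as $n$ for the next one. Then $\|\varphi_{n+1}(x)-\varphi_n(x)\|<3\cdot2^{-n}$ on $F_n$, and similarly for $\varphi_n'$. So the two sequences converge pointwise to mutually inverse graded $*$-homomorphisms. Let $\theta:\cA\to\cB$ be the first limit. It maps $A$ onto $B$, and $\theta(U)=Vw$ for a unitary $w\in B$. The relation $aU=U\alpha(a)$ gives $\beta\theta(a)=w\theta(\alpha(a))w^*$.
\end{proof}

Combining the last two results gives our main theorem.

\begin{thm}\label{Main}
There is an absolute constant $\ep_0>0$ with the following property. Let $(A,\alpha)$ and $(B,\beta)$ be unital C*-dynamical systems with $A$ separable, simple and nuclear. Then:
\begin{enumerate}
\item[(i)] $d(A\times_\alpha\bbZ^+,B\times_\beta\bbZ^+)<1+\ep_0$ if and only if $(B,\beta)$ is outer conjugate to $(A,\alpha)$ or to $(A^{\op},\alpha^{-1})$;
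\item[(ii)] $d_{\cb}(A\times_\alpha\bbZ^+,B\times_\beta\bbZ^+)<1+\ep_0$ if and only if $(B,\beta)$ is outer conjugate to $(A,\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions on the systems make the respective distances equal to $1$. Conversely, suppose that one of the distances is less than $1+\delta$. Take $\psi$ and $w_j$ from Theorem~\ref{general}, passing to the opposite system if necessary in case (i). The unitaries $v_j=V^jw_j$ satisfy $\psi(a)v_j\approx v_j\psi(\alpha^j(a))$. Hence the unitary $v_{i+j}^*v_iv_j\in B$ almost commutes with the unit ball of $B$. By \eqref{scalar}, there are $\mu(i,j)\in\bbT$ with
\[
v_iv_j\approx\mu(i,j)v_{i+j}.
\]

We remove $\mu$ by an averaging argument of the kind used in \cite{Kaz}. By associativity, the coboundary of $\mu$ is uniformly within $o(1)$ of $1$. So it equals $\exp(\sqrt{-1}\,t)$ for a real $3$-cochain $t$ on $\bbZ$ with $\|t\|_\infty=o(1)$. The coboundary of $t$ is small and takes values in $2\pi\bbZ$, so it vanishes. Averaging with an invariant mean shows that $t$ is the coboundary of a real $2$-cochain $s$ with $\|s\|_\infty\le\|t\|_\infty$. Then $\mu\exp(-\sqrt{-1}\,s)$ is a $2$-cocycle, and it is a coboundary because $H^2(\bbZ,\bbT)=0$.

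After multiplying each $v_j$ by a scalar we therefore have $v_iv_j\approx v_{i+j}$. In particular $v_0\approx1$, and we may take $v_0=1$. For $\delta$ below an absolute constant, Proposition~\ref{graded} applies.
\end{proof}

\section{Free dynamics on the spectrum}

Muhly and Solel \cite[Theorem 4.1]{MS} classified semicrossed products of separable C*-algebras up to isometric isomorphism when the automorphism has full Connes spectrum. Propositions~\ref{powers} and~\ref{graded} do not use simplicity, so they give a stable version of that theorem too. It covers, for example, every homeomorphism of a compact metric space whose aperiodic points are dense.

\begin{thm}\label{Connes}
There is an absolute constant $\ep_1>0$ with the following property. Let $(A,\alpha)$ and $(B,\beta)$ be unital C*-dynamical systems, where $A$ is separable and nuclear and $\alpha$ has full Connes spectrum. Then $d_{\cb}(T_\alpha,T_\beta)<1+\ep_1$ if and only if the systems are outer conjugate.
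\end{thm}

\begin{proof}
By \cite[Theorem 10.4]{OP}, the spectrum of $A$ has a dense invariant subset on which $\alpha$ acts freely. The central supports of the representations in this subset show that $(A,\alpha)$ is $\infty$-free. Suppose that $d_{\cb}(T_\alpha,T_\beta)<1+\delta$, and take an $o(1)$-isomorphism $\Phi$ from Lemma~\ref{mult}.

By Proposition~\ref{powers} and Lemma~\ref{degree}, $\psi$ is an $o(1)$-isomorphism, and for every $j\ge1$ we have $\Phi(U^j)\approx V^jg_j$ and a unitary $w_j\approx E_0(g_j)$ satisfying \eqref{conj}. Applying $E_{i+j}$ to $V^{i+j}g_{i+j}\approx V^ig_iV^jg_j$ gives $w_{i+j}\approx\beta^j(w_i)w_j$. So the unitaries $v_j=V^jw_j$ satisfy $v_iv_j\approx v_{i+j}$ for $i,j\ge1$. Put $v_0=1$ and $v_{-j}=v_j^*$, and apply Proposition~\ref{graded}.
\end{proof}

\begin{rem}
The opposite system cannot be omitted from Theorem~\ref{exact} or Theorem~\ref{Main}(i). By the Kirchberg--Phillips theorem \cite{Phi}, there is a unital Kirchberg algebra $A$ with $K_0(A)=\bbZ[\frac12]$ and $[1]=0$ and an automorphism $\alpha$ acting on $K_0(A)$ as multiplication by $2$. The opposite system acts as multiplication by $\frac12$, so the two systems are not outer conjugate. Their semicrossed products are isometric, but are at completely bounded distance at least $1+\ep_0$.

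Some bound on the distance is also necessary. Sorting Taylor coefficients modulo $4$ shows that the semicrossed products of $(\bbC,\id)$ and $(M_2,\id)$ are isomorphic Banach spaces.
\end{rem}

\begin{rem}
The constants $\ep_0$ and $\ep_1$ come from compactness arguments, and we have not estimated them. We do not know whether Theorem~\ref{Main}(ii) holds for all separable nuclear C*-algebras, with no assumption of a unit, simplicity or full Connes spectrum. Removing nuclearity is a problem about C*-algebras themselves. For $\alpha=\beta=\id$ the semicrossed products are injective tensor products with the disk algebra, so $d(T_\alpha,T_\beta)\le d(A,B)$. Theorem~\ref{Main}(i) without nuclearity would thus imply that almost isometric unital separable simple C*-algebras are isomorphic or anti-isomorphic.
\end{rem}

\end{document}
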